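\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NC}{\operatorname{N}_1}
\newcommand{\ND}{\operatorname{N}^1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Exc}{\operatorname{Exc}}

\title{A short proof of Fujita's refinement of the Mukai conjecture for Fano fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\noindent
For a complex Fano manifold $X$ of dimension $n$, put $s(X)=\sum_R(l(R)-1)$,
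where $R$ runs over the extremal rays of $X$ and $l(R)$ is the length.
K.~Fujita proved that $s(X)\leq n$ for $n\leq 4$ and determined when equality holds.
We give a short proof of his theorem which needs no classification of Fano blow-ups
and no computation of their cones of curves. The main point is that, for $n\geq 4$,
at most two extremal rays of $X$ contract a divisor to a point or to a curve.}
\end{abstract}

\section{Introduction}

Consider a Fano manifold $X$ of dimension $n$ and Picard number $\rho_X$.
The \emph{length} $l(R)$ of an extremal ray $R\subset\NE(X)$ is the least
anticanonical degree of a rational curve with class in $R$.
Write $l_X$ for the least length of an extremal ray.
Mukai \cite{mukai} proposed the following statement with the Fano index in place of
$l_X$. The stronger form below is Tsukioka's (see \cite[Conjecture 1.2]{fujita}).

\begin{conjecture}\label{conj}
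Every Fano manifold satisfies $\rho_X(l_X-1)\leq n$, and $(\pr^{l_X-1})^{\rho_X}$ is the
only case of equality.
\end{conjecture}

Fujita \cite{fujita} introduced the invariant
\[
s(X):=\sum_{R\subset\NE(X)\text{ extremal ray}}(l(R)-1)\ \geq\ \rho_X(l_X-1)
\]
and deduced Conjecture \ref{conj} for $n\leq 4$ from the next theorem.
Our aim is to give a simpler proof of it.

\begin{thm}[Main Theorem, {\cite[Theorem 1.4]{fujita}}]\label{mainthm}
For a Fano manifold $X$ of dimension $n$ the following hold.
\begin{enumerate}[\rm(i)]
\item
For $n\leq 3$ we have $s(X)\leq n$, with equality exactly when
$X\simeq\prod_R\pr^{l(R)-1}$, the product being taken over the extremal rays of $X$.
\item
For $n=4$ we have $s(X)\leq 4$, with equality exactly when
$X\simeq\prod_R\pr^{l(R)-1}$ or $X\simeq\Bl_{p,q}(Q^4)$. Here $Q^4\subset\pr^5$ is a smooth
quadric, and $p\neq q$ are points of $Q^4$ such that the line $\overline{pq}$ does not
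lie on $Q^4$.
\end{enumerate}
\end{thm}

The proof in \cite{fujita}, the only one we know of, sorts the rays of length at least
two on a fourfold into six types. It then uses the classification of Fano blow-ups at
a point \cite{BCW}, Casagrande's bounds on the Picard number \cite{cas09} and her
results on quasi-elementary contractions \cite{cas08}, and three papers of Tsukioka on
Fano blow-ups along curves \cite{tsu10a,tsu10b,tsu12}. It also computes the cones of
curves of the varieties in the resulting lists.

We use none of those classifications or bounds. The main new step is the following
theorem, which we have not found in the literature.

\begin{thm}\label{tworays}
A Fano manifold of dimension $n\geq 4$ has at most two extremal rays whose contraction
is birational and maps a divisor to a point or to a curve.
\end{thm}

Given three such divisors, we run a minimal model program for the negative of one of
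them and stop as soon as it touches another. Two numerical relations at that single
step lead to a contradiction. This kind of program was introduced by Casagrande
\cite{cas09,cas12}; the one lemma of hers that we need is reproved as Lemma \ref{step}.

On a fourfold, Theorem \ref{tworays} leaves at most two birational rays of length at least
two, and each has length at most three. A dimension count shows that $s(X)\leq 3$
when such a ray coexists with a ray of fiber type. Thus equality can only come from rays of
fiber type, which give the products, or from two birational rays of length three,
which give $\Bl_{p,q}(Q^4)$. The case $n\leq 3$ follows by multiplying with $\pr^{4-n}$.

\begin{remark}
The inequality $s(X)\leq n$ is proved here from general Mori theory alone. This includes
\cite{BCHM}, on which the original proof also depends through \cite{cas09}.
To recognize the varieties with $s(X)=n$ we quote the standard characterizations of
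products of projective spaces, of point blow-ups and of quadrics
(Theorems \ref{occ} and \ref{recognize}).
\end{remark}

\begin{remark}
A proof of the version of Mukai's conjecture for the pseudoindex has been announced in
\cite{OAI}. That statement gives no upper bound on $s(X)$, and we do not use it.
In fact $s(X)$ can exceed $n$ for every $n\geq 5$ \cite[Remark 1.5]{fujita}, and it is not
bounded by any polynomial in $n$ \cite{pearson}.
\end{remark}

\smallskip

\noindent\textbf{Notation and terminology.}
The ground field is $\C$, curves are irreducible and complete, and we follow \cite{KM} for Mori theory.
For a closed subset $W\subset X$, let $\NC(W,X)\subset\NC(X)$ be the span of the classes
of the curves in $W$. A \emph{curve of} an extremal ray $R$ is a curve with class in
$R$, and $\Exc(R)$ is the union of these curves. If $\psi\colon X\to Z$ is the contraction
of $R$, then $R$ is \emph{of type} $(a,b)$ when $\dim\Exc(R)=a$ and $\dim\psi(\Exc(R))=b$.

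The following facts about $K$-negative extremal rays on $\Q$-factorial terminal projective varieties are
used freely.
\begin{itemize}
\item
Any three distinct extremal rays are linearly independent.
\item
The kernel of $\psi_*$ is $\R R$, and the divisor classes vanishing on $R$ are the
pull-backs from $Z$. If $R$ is of fiber type, then $Z$ is $\Q$-factorial
\cite[Corollaries 3.17, 3.18]{KM}.
\item
A prime divisor $A$ with $(A\cdot R)>0$ meets every curve of $R$. If moreover $\psi$ is finite
on $A$, then all fibers of $\psi$ have dimension at most one.
\end{itemize}

\section{Preliminaries}

\subsection{Extremal contractions and their fibers}

\begin{thm}[Ionescu, Wi\'sniewski; {\cite[Theorem 1.1]{wis}}]\label{IW}
Let $R$ be an extremal ray of an $n$-dimensional Fano manifold and $F$ an irreducible
component of a nontrivial fiber of its contraction. Then
\[
\dim\Exc(R)+\dim F\geq n+l(R)-1.
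\]
\end{thm}

In particular, $l(R)-1\leq n-\dim Z$ if the contraction $X\to Z$ is of fiber type.
If $n=4$ and $R$ is birational with $l(R)\geq 2$, then $2\dim\Exc(R)\geq 5$. Therefore
\begin{equation}\label{long}
\dim F\geq l(R),\quad\text{and $R$ is of type $(3,b)$ with }0\leq b\leq 3-l(R)\leq 1.
\end{equation}

\begin{lemma}\label{basic}
Let $R$ be an extremal ray of type $(n-1,b)$, $b\leq 1$, on an $n$-dimensional Fano manifold
$X$. The prime divisor $E:=\Exc(R)$ has the following properties.
\begin{enumerate}[\rm(1)]
\item
$(E\cdot R)<0$, and $(G\cdot R)\geq 0$ for every prime divisor $G\neq E$.
\item
Every closed subset of $E$ of dimension at least two contains a curve of $R$.
\item
$\dim\NC(E,X)\leq b+1\leq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be the contraction of $R$. Assertion (1) holds for all divisorial rays, (2) follows from
$\dim\varphi(E)\leq 1$, and (3) follows from $\dim\varphi_*\NC(E,X)\leq b$.
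\end{proof}

\begin{thm}\label{onedim}
Let $V$ be a $\Q$-factorial terminal projective variety and $\psi\colon V\to Z$ the
contraction of a $K_V$-negative extremal ray $T$. Suppose that $\psi$ is birational with
fibers of dimension at most one.
\begin{enumerate}[\rm(1)]
\item
{\rm(\cite[Lemma 1.1]{ishii})}
A curve $C$ of $T$ which meets the smooth locus of $V$ satisfies $(-K_V\cdot C)\leq 1$.
\item
{\rm(Ando, Wi\'sniewski; \cite[Theorem 1.2]{wis}, \cite[Theorem 4.1]{AW})}
If $D:=\Exc(T)$ lies in the smooth locus of $V$, then $\psi$ is the blow-up of a smooth subvariety of
codimension two in the smooth locus of $Z$. Thus $D$ is a prime divisor, and
$(D\cdot e)=(K_V\cdot e)=-1$ for a nontrivial fiber $e$.
\end{enumerate}
\end{thm}

\subsection{The minimal model program for the negative of a divisor}

The next statement is a case of the minimal model program with scaling.

\begin{thm}[{\cite{BCHM}; see \cite[Proposition 2.4]{cas12}}]\label{mmp}
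Let $A$ be a prime divisor on a Fano manifold $X$. There is a sequence
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k
\]
of $\Q$-factorial terminal projective varieties, with extremal rays $T_i$ and their
contractions $\psi_i\colon X_i\to Z_i$ for $0\leq i\leq k$, such that
\[
(K_{X_i}\cdot T_i)<0<(A_i\cdot T_i),
\]
where the prime divisor $A_i$ is the strict transform of $A$. For $i<k$ the map
$X_i\dashrightarrow X_{i+1}$ is the divisorial contraction or the flip of $T_i$, and $T_k$ is of
fiber type.
\end{thm}

Put $U_0:=X$, and let $U_{i+1}\subset X_{i+1}$ be the isomorphic image of
$U_i\setminus\Exc(T_i)$. We regard $U_i$ as an open subset of both $X_i$ and $X$, and we put
$B_i:=X_i\setminus U_i$.

\begin{lemma}[{cf.\ \cite[Lemmas 3.8, 3.9]{cas09}}]\label{step}
We have $B_i\subset A_i$ for all $i$. If $\psi_i$ is birational and finite on $A_i$, then
$\Exc(T_i)$ is a prime divisor contained in $U_i$.
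\end{lemma}

\begin{proof}
As $(A_i\cdot T_i)>0$, the divisor $A_{i+1}$ contains the image of $\Exc(T_i)$ in a divisorial step.
In a flip it is negative on the flipped curves, so it contains them. The first assertion
follows by induction.

Choose a common resolution $u\colon W\to X$, $v\colon W\to X_i$ which is an isomorphism over
$U_i$ and for which $v^{-1}(B_i)$ is a divisor. In each step discrepancies do not decrease,
and they increase for divisors with center in the exceptional locus \cite[Lemma 3.38]{KM}.
Hence $\Theta:=u^*K_X-v^*K_{X_i}$ is effective with support $v^{-1}(B_i)$.
Suppose that $\psi_i$ is birational and finite on $A_i$. A curve $C$ of $T_i$ does not lie in $A_i$,
so it meets $U_i$. For its strict transform $\tilde C\subset W$, Theorem \ref{onedim} (1) gives
\[
1\geq(-K_{X_i}\cdot C)=(-K_X\cdot u_*\tilde C)+(\Theta\cdot\tilde C)\geq 1+(\Theta\cdot\tilde C).
\]
Thus $C\cap B_i=\emptyset$. So $\Exc(T_i)\subset U_i$, and Theorem \ref{onedim} (2) applies.
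\end{proof}

\subsection{Rays of fiber type and products of projective spaces}

A family of rational curves on $X$, that is, an irreducible component of
$\operatorname{RatCurves}^n(X)$, is \emph{unsplit} if it is proper.

\begin{thm}[{\cite[Theorem 1.1]{occ}}]\label{occ}
Let $X$ be a smooth projective variety of dimension $n=d_1+\dots+d_m$, where $d_j>0$. Suppose that
$X$ has unsplit covering families of rational curves of anticanonical degrees
$d_1+1,\dots,d_m+1$ whose classes in $\NC(X)$ are linearly independent. Then
$X\simeq\prod_j\pr^{d_j}$.
\end{thm}

The next proposition is known. The inequality comes from \cite[Theorem 2.2]{wis}, and the case of
equality is treated in \cite[\S 2.3]{fujita} by means of varieties of minimal rational tangents.
We use the intersection form for both.

\begin{proposition}\label{fibertype}
Let $X$ be a Fano manifold of dimension $n\leq 4$ with no birational extremal ray of length at least
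two. Then $s(X)\leq n$, and equality implies $X\simeq\prod_R\pr^{l(R)-1}$.
\end{proposition}

\begin{proof}
Let $R_1,\dots,R_m$ be the rays of length at least two, $\psi_j\colon X\to Z_j$ their
contractions, and $C_j$ a curve of $R_j$. Put $d_j:=n-\dim Z_j\geq l(R_j)-1$.
Fix $j$ and a class $H$ with $(H\cdot C_j)=1$. Any $M\in\ND(X)$ can be written as $\psi_j^*L+tH$ with
$t=(M\cdot C_j)$. Since $(\psi_j^*L)^r\equiv 0$ for $r>n-d_j$, the polynomial $(M^n)$ on
$\ND(X)$ is divisible by $(M\cdot C_j)^{d_j}$. This polynomial is nonzero of degree $n$, and the
linear forms $(M\cdot C_j)$ are pairwise non-proportional. Hence $s(X)\leq\sum_jd_j\leq n$.

Suppose that $s(X)=n$. Then $l(R_j)=d_j+1$ for all $j$, and
\begin{equation}\label{form}
(M^n)=c\prod_j(M\cdot C_j)^{d_j}\quad\text{for a constant }c\neq 0.
\end{equation}
A general fiber of $\psi_j$ is a Fano manifold of dimension $d_j$, so it is covered by rational curves
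of anticanonical degree at most $d_j+1$ \cite[Theorem 1.10]{KM}. This gives a covering family of
rational curves of $R_j$ of the least possible degree $l(R_j)$, and such a family is unsplit.
By Theorem \ref{occ}, it remains to see that the $R_j$ are linearly independent.

This is automatic for $m\leq 3$. So let $m=n=4$, and take for $C_1$ a general fiber of $\psi_1$. Choose a
$\Q$-divisor $H$ with $(H\cdot C_1)=1$. Since $Z_1$ is $\Q$-factorial, we may replace $H$ by
$H-\frac12\psi_1^*\psi_{1*}(H^2)$, after which $(H^2\cdot(\psi_1^*L)^2)=0$ for all $L\in\ND(Z_1)$.
Choose $L$ so that $\psi_1^*L$ vanishes on $C_2$ but on neither $C_3$ nor $C_4$. For
$M=\psi_1^*L+tH$, the coefficient of $t^2$ in \eqref{form} shows that $(H\cdot C_2)=0$. Likewise
$(H\cdot C_3)=(H\cdot C_4)=0$. Thus $R_1$ is not in the span of the independent rays $R_2,R_3,R_4$.
\end{proof}

\section{Fano manifolds having special divisorial rays}

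We first prove Theorem \ref{tworays}, and then treat the two configurations of rays on a fourfold
which still have to be examined.

\begin{proof}[Proof of Theorem \ref{tworays}]
Suppose that $R_1,R_2,R_3$ are three such rays, and put $E_j:=\Exc(R_j)$. The $E_j$ are
distinct: otherwise, by Lemma \ref{basic} (2), a nontrivial fiber of one contraction, having dimension
at least $n-2\geq 2$, would contain a curve of another ray.
If $E_j$ meets $E_h$, then $\dim(E_j\cap E_h)\geq 2$, so $R_h\subset\NC(E_j,X)$. By Lemma
\ref{basic} (3), each of the three divisors therefore meets at most one of the others. So we
may assume that $E_1$ is disjoint from $E_2\cup E_3$.

\begin{claim}
Whenever $E_1\cap(E_2\cup E_3)=\emptyset$, the following hold after possibly exchanging the
indices $2$ and $3$.
\begin{enumerate}[\rm(a)]
\item
Some prime divisor on $X$ meets $E_1$ and $E_2$ but not $E_3$.
\item
A prime divisor on $X$ other than $E_1$ and $E_2$ meets either both of them or neither.
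\end{enumerate}
\end{claim}

The claim implies the theorem. Indeed, by (b), $E_3$ is disjoint from $E_2$ as well as from $E_1$.
So we may apply (a) again with $E_3$ in the role of $E_1$. We obtain a prime divisor which meets $E_3$ and
exactly one of $E_1$ and $E_2$. It differs from $E_1$ and $E_2$ because it meets $E_3$, and this
contradicts (b). We prove the claim in three steps.

\smallskip

\emph{Step 1: choice of a contraction.}
Run the program of Theorem \ref{mmp} for $A=E_1$, and stop at the first $i$ for which
$D:=\Exc(T_i)$ meets $E_2\cup E_3$. This happens at the latest for $i=k$. Up to that point
$E_2\cup E_3$ is untouched, so it lies in $U_i$ and is disjoint from $A_i$.
We may assume that a curve $e$ of $T_i$ meets $E_2$.

Every curve of $T_i$ meets $A_i$, so none lies in $E_2$ or $E_3$. Hence $(E_2\cdot e)>0$ and
$(E_3\cdot e)\geq 0$. Consequently every curve of $T_i$ meets $E_2$, so none lies in $A_i$.
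By Lemma \ref{step}, either $D=X_i$ or $D$ is a prime divisor contained in $U_i$.

\smallskip

\emph{Step 2: proof of} (a).
In both cases $\dim(D\cap E_2)\geq 2$, so $D\cap E_2$ contains a curve $f_2$ of $R_2$. Its image
$\psi_i(f_2)$ is a curve in $\psi_i(D)=\psi_i(D\cap A_i)$, so it is also the image of a curve
$g_1\subset D\cap A_i$. Therefore, on $X_i$,
\begin{equation}\label{rel1}
g_1\equiv\alpha f_2+\beta e
\end{equation}
with $\alpha>0$ and $\beta\in\R$. Since $(E_2\cdot g_1)=0$ and $(E_2\cdot f_2)<0<(E_2\cdot e)$, we
get $\beta>0$.

Now $E_3$ has degree zero on $g_1$ and nonnegative degree on $f_2$ and $e$. By \eqref{rel1},
$(E_3\cdot e)=0$. As $E_3$ contains no curve of $T_i$, it is disjoint from $D$. Thus $D\neq X_i$, and
$D\subset U_i$ is a prime divisor on $X$. It meets $E_2$, and
$D\cap E_1=D\cap A_i\neq\emptyset$. This proves (a).

\smallskip

\emph{Step 3: proof of} (b).
Since $D\subset U_i$, the argument for \eqref{rel1} also works with the indices $1$ and $2$ exchanged.
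It gives a curve $f_1\subset D\cap E_1$ of $R_1$ and a curve $g_2\subset D\cap E_2$ with
\begin{equation}\label{rel2}
g_2\equiv\alpha'f_1+\beta'e,\qquad\alpha',\beta'>0.
\end{equation}
Both relations hold on $X$ too, because a divisor on $X$ and its push-forward to $X_i$ have the
same degree on any curve in $U_i$. By \eqref{rel2} we have $(E_2\cdot g_2)>0>(E_2\cdot f_2)$, so $f_2$ and
$g_2$ span $\NC(E_2,X)$ by Lemma \ref{basic} (3).

Let $G\neq E_2$ be a prime divisor disjoint from $E_1$. It has degree zero on $f_1$ and $g_1$. It has
nonnegative degree on $f_2$ by Lemma \ref{basic} (1), and also on $e$, because $e$ meets $E_1$ and so
does not lie in $G$. Now \eqref{rel1} gives $(G\cdot f_2)=(G\cdot e)=0$, and then \eqref{rel2} gives
$(G\cdot g_2)=0$. So $G$ has degree zero on every curve in $E_2$, which forces $G\cap E_2=\emptyset$.
The same argument with $1$ and $2$ exchanged completes the proof of (b).
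\end{proof}

\begin{proposition}\label{mixed}
If a Fano fourfold $X$ has both a birational extremal ray of length at least two and an extremal ray
of fiber type, then $s(X)\leq 3$.
\end{proposition}

\begin{proof}
Consider a pair $(R,S)$, where $R$ is a birational ray with $l(R)\geq 2$ and $S$ is a ray of fiber
type. Put $E:=\Exc(R)$, and let $\varphi$ and $\psi\colon X\to Z$ be the contractions of $R$ and $S$.
As $\psi$ is finite on the fibers of $\varphi$, Theorem \ref{IW} and \eqref{long} give
\begin{equation}\label{chain}
2\leq l(R)\leq\dim\psi(E)\leq\dim Z\leq 5-l(S).
\end{equation}
If $(E\cdot S)=0$, then $E$ is a union of fibers of $\psi$, so $\dim\psi(E)<\dim Z\leq 3$.
With Lemma \ref{basic} (3), this shows that
\begin{equation}\label{vertical}
(E\cdot S)=0\ \Longrightarrow\ l(R)=2,\quad l(S)\leq 2,\quad\NC(E,X)=\R R+\R S.
\end{equation}
In particular, $E$ vanishes on at most one ray of fiber type.

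\smallskip

\emph{Case 1: $(E\cdot S)=0$ for every pair $(R,S)$.}
Then there is only one $S$, and there are at most two $R$ by \eqref{long} and Theorem \ref{tworays}. All these
rays have length at most two, so $s(X)\leq 3$.

\smallskip

\emph{Case 2: $(E\cdot S)>0$ for some pair $(R,S)$.}
Then $\psi(E)=Z$. For $x\in X$, choose an irreducible component $F$ of a nontrivial fiber of $\varphi$
with $\psi(x)\in\psi(F)$, and put $G_x:=\psi^{-1}(\psi(F))$. Since $\dim\psi(F)\geq 2$ and $Z$ is
$\Q$-factorial, $G_x$ is either $X$ or the support of a divisor through $x$. Moreover
$\NC(G_x,X)\subset\R R+\R S$. This has two consequences.

First, there is no birational ray $R'\neq R$ with $l(R')\geq 2$. Otherwise take $x\in\Exc(R')$.
By \eqref{long}, $G_x$ meets the fiber through $x$ of the contraction of $R'$ in at least a curve.
Then $R'\subset\R R+\R S$, which is impossible.

Second, any ray $S'\neq S$ of fiber type satisfies $(E\cdot S')=0$. Otherwise construct $G'_x$ from
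$(R,S')$ in the same way, and take $x\notin E$. Then $G_x\cap G'_x$ contains a curve through $x$. Its
class lies in $(\R R+\R S)\cap(\R R+\R S')=\R R$, contrary to $x\notin E$.

Thus only $R$, $S$ and at most one such $S'$ can contribute to $s(X)$. If there is no $S'$, then
$s(X)=l(R)+l(S)-2\leq 3$ by \eqref{chain}. If $S'$ exists, then \eqref{vertical} gives $l(R)=2$,
$l(S')\leq 2$ and $S\not\subset\NC(E,X)$. So $\psi$ is finite on $E$, and $l(S)\leq 2$ by
\eqref{chain}. Again $s(X)\leq 3$.
\end{proof}

To identify the exceptional case of equality we need two standard characterizations.

\begin{thm}\label{recognize}
Let $V$ be a Fano manifold of dimension $n$.
\begin{enumerate}[\rm(1)]
\item
{\rm(\cite[Theorem 5.1]{AO})}
The contraction of an extremal ray of $V$ of type $(n-1,0)$ and length $n-1$ is the blow-up of a point on a
smooth projective variety.
\item
{\rm(\cite{KO})}
If $-K_V\equiv rH$ with $H$ Cartier and $r$ a positive integer, then $r\leq n+1$. If $r=n$, then
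$V$ is a quadric.
\end{enumerate}
\end{thm}

The next proposition could be read off from the classification in \cite{BCW}, but we prove it directly.
The argument for $\rho_X=3$ follows \cite[Proposition 5]{tsu06} and \cite[\S 3]{cas09}, and the
fibration $\psi$ below is studied in general in \cite{fujita12,CD}.

\begin{proposition}\label{quadric}
If a Fano fourfold $X$ has two birational extremal rays $R_1\neq R_2$ of length three, then
$X\simeq\Bl_{p,q}(Q^4)$ with $\overline{pq}\not\subset Q^4$.
\end{proposition}

\begin{proof}
By \eqref{long} and Theorem \ref{recognize} (1), each $R_j$ defines the blow-up of a smooth point. All
curves in $E_j:=\Exc(R_j)$ are curves of $R_j$, so $E_1\cap E_2=\emptyset$. The divisor
$-K_X+3E_1+3E_2$ vanishes on $R_1$ and $R_2$ and is positive on the other extremal rays. It therefore
defines a contraction $\pi\colon X\to Y$, which is the blow-up of a Fano manifold $Y$ at two points
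$p\neq q$, and it equals $\pi^*(-K_Y)$.

Let $T$ be any extremal ray with $(E_j\cdot T)>0$. Its contraction is finite on $E_j$. It is not of fiber
type, by Proposition \ref{mixed} and $s(X)\geq 4$. So it is a blow-up as in Theorem \ref{onedim} (2).
As $E_j$ meets all its nontrivial fibers, $\NC(\Exc(T),X)\subset\R R_j+\R T$. This plane does not contain
$R_{3-j}$, and hence
\begin{equation}\label{miss}
\Exc(T)\cap E_{3-j}=\emptyset.
\end{equation}

Run the program of Theorem \ref{mmp} for $A=E_1$. Its first step $\psi_0$ is such a blow-up, say with
exceptional divisor $D_1$ and nontrivial fiber $e_1$. The divisor $A_1$ contains the surface
$B_1=\psi_0(D_1)$, and all curves in $A_1$ are numerically proportional. If $\psi_1(A_1)$ were a point, then
$(A_1\cdot T_1)>0$ would force $Z_1$ to be a point, whereas $\rho_{X_1}=\rho_Y+1\geq 2$. So $\psi_1$ is finite
on $A_1$. If $\psi_1$ were birational, then by Lemma \ref{step} the divisor $\Exc(T_1)$ would have degree zero
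on the curves in $B_1$ and positive degree on some curve in $A_1$, which is impossible. Thus $\psi_1$ is of
fiber type and $A_1\to Z_1$ is finite and surjective. It follows that $\dim Z_1=3$, $\rho_{Z_1}=1$,
$\rho_X=3$ and $\rho_Y=1$.

The morphism $\psi:=\psi_1\circ\psi_0$ contracts a two-dimensional face $T_0+T'$ of $\NE(X)$. Let the curve
$\Gamma$ be a general fiber. All fibers of $\psi$ have dimension at most two, so $\psi(E_2)$ is not a point.
Hence $\psi$ is finite on $E_2$, and $(E_2\cdot\Gamma)>0$. Since $(E_2\cdot T_0)=0$ by \eqref{miss}, we get
$(E_2\cdot T')>0$. So $T'$ also defines a blow-up, say with exceptional divisor $D_2$ and nontrivial fiber $e_2$.

Write $\Gamma\equiv a_1e_1+a_2e_2$ with $a_1,a_2\geq 0$. As $\dim\psi(D_j)\leq 2$, we have
$(D_j\cdot\Gamma)=0$ for $j=1,2$, that is,
\[
a_1=a_2(D_1\cdot e_2),\qquad a_2=a_1(D_2\cdot e_1).
\]
So the integers $(D_1\cdot e_2)$ and $(D_2\cdot e_1)$ are positive with product one, and both equal one.
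Put $H:=\pi_*D_1$. By \eqref{miss}, $\pi^*H-D_1$ is a multiple of $E_1$, and $(E_1\cdot e_2)=0$. Therefore
\[
(H\cdot\pi_*e_2)=1,\qquad r:=(-K_Y\cdot\pi_*e_2)=1+3(E_2\cdot e_2)\in\{4,7,10,\dots\}.
\]
Since $\rho_Y=1$, we have $-K_Y\equiv rH$. Theorem \ref{recognize} (2) gives $r=4$ and $Y\simeq Q^4$.
If $\overline{pq}$ lay on $Q^4$, its strict transform would have anticanonical degree $4-3-3<0$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

The extremal rays of $\prod_j\pr^{d_j}$ have lengths $d_j+1$, so every such product satisfies $s(X)=n$.
Proposition \ref{fibertype} then proves the theorem for manifolds with no birational ray of length at
least two. From now on we assume that $X$ has such a ray.

\subsection{Proof of Theorem \ref{mainthm} (i)}

The extremal rays of the Fano fourfold $X':=X\times\pr^{4-n}$ are those of $X$, with unchanged lengths,
and one more ray, of fiber type and length $5-n$. Birational rays of $X$ remain birational on $X'$.
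Proposition \ref{mixed} gives $s(X)+4-n=s(X')\leq 3$, so $s(X)<n$. \qed

\subsection{Proof of Theorem \ref{mainthm} (ii)}

If $X$ has a ray of fiber type, then $s(X)\leq 3$ by Proposition \ref{mixed}. Otherwise, by \eqref{long} and
Theorem \ref{tworays}, at most two rays contribute to $s(X)$, and each has length at most three. Hence
$s(X)\leq 4$. Equality requires two birational rays of length three, and then $X\simeq\Bl_{p,q}(Q^4)$ with
$\overline{pq}\not\subset Q^4$ by Proposition \ref{quadric}.

Conversely, let $X$ be this blow-up, $E_1$ and $E_2$ its exceptional divisors, and $H$ the pull-back of a
hyperplane section. The systems $|H|$ and $|H-E_1-E_2|$ are free, and no curve has degree zero on both. So
$-K_X\sim H+3(H-E_1-E_2)$ is ample. The lines in $E_1$ and in $E_2$ span two extremal rays of length three.
Thus $s(X)\geq 4$, and so $s(X)=4$. \qed

\end{document}
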